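\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\hol}{\operatorname{hol}}

\begin{document}

\title[Density of $\lambda$-stable orbits]
{Density of $\lambda$-stable periodic orbits in symmetric polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the $\lambda$-stable periodic billiard orbits are dense in the phase space of a generic centrally symmetric $d$-gon, and of a generic $d$-gon with an axis of symmetry bisecting a side. In the second case the orbits of odd period are already dense. These polygons have infinitely many $\lambda$-stable cylinders, which answers a question of Gaiv\~ao and Troubetzkoy. The proof rests on a restriction on the generalized diagonals of polygons whose angles are multiples of $\pi/p$, with $p$ an odd prime. For every triangle with such angles it also proves Boshernitzan's conjecture that the directions perpendicular to the sides are completely periodic.
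\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a rational polygon, periodic billiard orbits exist \cite{Masur} and are dense in the phase space \cite{BGKT}. Much less is known for irrational polygons. Forni has recently announced that every polygon has at least one periodic orbit \cite{Forni}. We shall not use this statement, which gives no information on the number, the distribution or the stability of periodic orbits.

In a pinball billiard \cite{MPS} the angle of reflection is multiplied by a factor $\lambda\neq1$ at each collision. Gaiv\~ao and Troubetzkoy \cite{GT} asked which periodic orbits of the usual billiard are limits of periodic pinball orbits as $\lambda\to1$, and called them \emph{$\lambda$-stable}. Their results show that the condition is very restrictive: a rational triangle has only finitely many $\lambda$-stable cylinders, and the same holds for a dense set of $d$-gons. They asked whether any polygon has infinitely many. Orbits of odd period are natural candidates, as they are $\lambda$-stable and also survive all small deformations of the table. However, a rational polygon has only finitely many of them \cite{GSV}.

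In this paper we show that $\lambda$-stable orbits can be dense, whatever the number of sides. We consider the $d$-gons having an axis of symmetry which bisects a side, and the $d$-gons having a center of symmetry. In each class we find a residual set of polygons whose $\lambda$-stable orbits are dense in the phase space (Theorem~\ref{thm-generic}). In the first class the orbits we construct have odd period. The symmetry is essential to our argument, and we do not settle the case of a generic polygon without symmetry.

The orbits come from an exact closing result. Suppose that the angles of a symmetric polygon are multiples of $\pi/p$, with $p$ an odd prime, and that its side lengths are generic. Then \emph{every} trajectory leaving the midpoint of the bisected side at an angle $k\pi/p$ is periodic with odd period (Theorem~\ref{thm-closing}). The method also applies to polygons without symmetry. Boshernitzan conjectured that in a rational triangle all nonsingular orbits on the invariant surface of a perpendicular direction are periodic (see \cite{Bo} and \cite[Section~2]{Tr}). We prove this when the common denominator of the angles is an odd prime, for all triangles and for almost all $d$-gons with given angles (Theorem~\ref{thm-perp}).

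The closest earlier work concerns right triangles. There almost every perpendicular orbit is periodic \cite{CHK}. For irrational right triangles with smaller angle in $(\pi/6,\pi/4)$, Troubetzkoy proved that the middle orbit of each periodic beam perpendicular to the longer leg hits the right angle, and that these beams are dense \cite{Tr}; see also \cite{Tr2}. Doubling the triangle across that leg turns the middle orbits into orbits of odd period, so first examples for the question of \cite{GT} can be extracted from \cite{Tr}. That analysis depends on the unfolding being a chain of rhombi. Stable orbits in isosceles triangles were also studied in \cite{HS,Be}. Our argument for $d$-gons uses two known ideas: rational independence of lengths forbids saddle connections \cite{Keane}, and homologous saddle connections disconnect a flat surface \cite{MZ}.

Section~\ref{sec:prelim} introduces the orbits we are looking for and the surface on which we find them. In section~\ref{sec:connections} we restrict the generalized diagonals of that surface. The results are stated in section~\ref{sec:results} and proved in section~\ref{sec:proofs}.

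\section{Preliminaries}\label{sec:prelim}

\subsection{Pinball billiards and $\lambda$-stability}

Let $P\subset\Cc$ be a simply connected $d$-gon in which consecutive sides are not parallel. Its \emph{phase space} is $P\times S^1$. Trajectories stop at vertices, and a trajectory joining two vertices is a \emph{generalized diagonal}. We write the billiard map $\Phi$ in coordinates $(s,\theta)$, where $s$ is arc length on $\partial P$ and $\theta$ is the angle with the inward normal. If $\Phi^n(s_0,\theta_0)=(s_n,\theta_n)$, then
\begin{equation}\label{derivative}
D\Phi^n(s_0,\theta_0)=(-1)^n\begin{pmatrix}\cos\theta_0/\cos\theta_n&*\\0&1\end{pmatrix}.
\end{equation}
The \emph{pinball map} $\Phi_\lambda$ is $\Phi$ followed by $(s,\theta)\mapsto(s,\lambda\theta)$. Following \cite{GT}, a periodic orbit of $\Phi$ is \emph{$\lambda$-stable} if it is a limit of periodic orbits of $\Phi_{\lambda_n}$ with its own itinerary, both along a sequence $\lambda_n\nearrow1$ and along a sequence $\lambda_n\searrow1$. A cylinder of periodic orbits is $\lambda$-stable if it contains such an orbit.

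\subsection{Symmetric polygons}

We call $P$ \emph{axial} if it is invariant under $\tau(x)=-\bar x$ and the origin is the midpoint of a horizontal side, the \emph{base}. We call $P$ \emph{central} if it is invariant under $\tau(x)=-x$. In that case the origin is an interior point. Let $\mathcal A_d$ ($d\geq3$) and $\mathcal C_d$ ($d\geq4$ even) be the sets of axial and of central $d$-gons. With the vertices as coordinates, each is an open subset of a real vector space.

\begin{defn}
A trajectory starting at the origin of an axial polygon is \emph{normal} if it crosses the axis of symmetry orthogonally at an interior point of $P$. A trajectory starting at the origin of a central polygon is \emph{normal} if it hits a side orthogonally.
\end{defn}

\begin{lemma}\label{lem-normal}
Every normal trajectory is periodic and $\lambda$-stable. In the axial case its period is odd. Under small perturbations of $P$ within its class, a normal trajectory persists and varies continuously.
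\end{lemma}

\begin{proof}
Let $x(t)$ be the trajectory and $v$ its initial velocity. Suppose that the orthogonal crossing or collision occurs at time $T$, after $k$ reflections.

In the axial case $x(T+t)=\tau x(T-t)$. So the trajectory arrives at the origin at time $2T$ with velocity $\bar v$, which the base reflects into $v$. It closes after $2k+1$ reflections. In the central case $x(T+t)=x(T-t)$, so the trajectory is back at the origin after $2k+1$ reflections, with velocity $-v$.

Let $J$ be the identity in the axial case, and let $J(s,\theta)=(s+|\partial P|/2,\theta)$ in the central case. Then $J^2$ is the identity, $J$ commutes with $\Phi_\lambda$, and the first collision $w$ is a fixed point of $J\circ\Phi^{2k+1}$. By \eqref{derivative} both eigenvalues at $w$ equal $-1$. As for odd orbits in \cite{GT}, the implicit function theorem gives fixed points $w_\lambda\to w$ of $J\circ\Phi_\lambda^{2k+1}$ for all $\lambda$ near $1$. They are periodic for $\Phi_\lambda$ and have the itinerary of $w$.

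Finally, the unfolding of $x([0,T])$ is the perpendicular dropped from the origin onto a copy of the axis or of a side. In a nearby polygon the corresponding perpendicular crosses the same sequence of sides, so it folds to a normal trajectory.
\end{proof}

\subsection{Polygons with prime denominator}\label{sec:prime}

We treat three cases together: axial, central, and \emph{general}, where no symmetry is assumed. Let $p$ be an odd prime, $\zeta=e^{2\pi i/p}$ and $K=\Qq(\zeta)$. Write the oriented sides of $P$ as vectors $l_ju_j$, $j\in\Zz/d\Zz$, with $l_j>0$ and $|u_j|=1$. We say that $P$ is \emph{$p$-rational} if the argument of every $u_j$ is a multiple of $\pi/p$. The vector of side lengths belongs to
$$
L=\Big\{l\in\Rr^d\colon \sum_j l_ju_j=0\Big\}.
$$
In the symmetric cases $\tau$ permutes the sides and so acts on $L$. Let $L^\tau$ be the fixed subspace. In the general case put $L^\tau=L$.

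\begin{defn}
A $p$-rational polygon is \emph{$p$-generic} in its class if every relation $\sum_j a_jl_ju_j=0$ with $a_j\in K$ which holds for its side lengths holds for all $l\in L^\tau$.
\end{defn}

This excludes countably many proper subspaces of $L^\tau$. For triangles it excludes nothing, since $\dim L=1$.

Let $P$ be $p$-rational and let $r_j(x)=u_j^2\bar x$ be the linear reflection in the $j$-th side. Since $p$ is prime, any two consecutive $r_j$ generate the same dihedral group $G$ of order $2p$. It contains the conjugation $\sigma(x)=\bar x$, and its rotation subgroup is $\Gamma=\langle\zeta\rangle$. The \emph{unfolding} of $P$ is the compact translation surface
$$
X=(G\times P)/\sim,\qquad (g,x)\sim(gr_j,x)\ \text{ for $x$ on side $j$},
$$
with charts $(g,x)\mapsto g(x)$. A straight line on $X$ with direction $v$ projects to a billiard trajectory, whose velocity is $g^{-1}v$ while the line is in $\{g\}\times P$. Each vertex of $P$ has exactly one preimage in $X$. Let $\Sigma$ be the set of these $d$ points. The group $G$ acts on $X$ by left multiplication, $g$ having derivative $g$, and it fixes $\Sigma$ pointwise.

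In the symmetric cases there is a further involution of $X$,
$$
\iota(g,x)=(g\sigma,\tau x)\quad\text{(axial)},\qquad \iota(g,x)=(g,\tau x)\quad\text{(central)}.
$$
It has derivative $-1$ and commutes with $G$. It fixes the points $(g,0)$, which we call \emph{poles}. They do not belong to $\Sigma$.

Put $\mu=\iota\sigma$ in the axial case and $\mu=\sigma$ in the other two. This is an orientation reversing isometric involution. Its fixed set in $X\setminus\Sigma$ is the \emph{mirror} $W$. In the axial case $W$ consists of the copies of the axis in $\{1\}\times P$ and $\{\sigma\}\times P$, and is vertical. In the other cases $W$ is the union of the horizontal edges of $X$. In all cases $W$ is nonempty, and $\iota W=W$ when $\iota$ is defined.

A \emph{leaf} is a maximal straight line in $X\setminus\Sigma$ whose direction is perpendicular to that of $W$. A \emph{connection} is a leaf with both ends in $\Sigma$. We use the following classical decomposition, valid in any direction (see \cite{MT}). After removing $\Sigma$ and the finitely many connections, $X$ falls into finitely many open \emph{components}. Each one is either a cylinder of closed leaves or is \emph{minimal}, meaning that every infinite half-leaf in it is dense in it.

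\begin{lemma}\label{lem-mirror}
If $W$ meets the closure of a component $V$, then $V$ is a cylinder and every leaf of $V$ meets $W$.
\end{lemma}

\begin{proof}
The mirror crosses connections transversally, so it meets $V$ itself. A leaf that meets $W$ twice is invariant under $\mu$, which reflects it about both points, so it is closed. Hence $V$ is not minimal. As $W$ is a closed one-dimensional submanifold of $X\setminus\Sigma$ perpendicular to the leaves, it crosses the cylinder $V$ from side to side.
\end{proof}

\section{Connections avoiding the mirror}\label{sec:connections}

Throughout this section $P$ is $p$-generic in its class.

\subsection{A homological relation}

For an oriented connection $\gamma$ define the chain
\begin{equation}\label{chain}
z_\gamma=\begin{cases}(1+\mu)\gamma&\text{in the general case,}\\ (1-\iota)(1+\mu)\gamma&\text{in the symmetric cases.}\end{cases}
\end{equation}

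\begin{proposition}\label{prop-null}
The class of $z_\gamma$ in $H_1(X,\Sigma;\Qq)$ is zero.
\end{proposition}

\begin{proof}
Let $E_j$ be the $j$-th oriented side of $\{1\}\times P$. Every edge of $X$ is the image of a unique $E_j$ under a unique element of $\Gamma$. Thus $H_1(X,\Sigma;\Zz)$ is the quotient of the free $\Zz[\Gamma]$-module on $E_1,\ldots,E_d$ by the submodule generated by the face boundaries
\begin{equation}\label{faces}
\sum_jE_j\quad\text{and}\quad\sum_j\rho_jE_j,\qquad\text{where }\rho_j=\sigma r_j=\bar u_j^{\,2}\in\Gamma.
\end{equation}
For $f\in\Qq[\Gamma]$, let $\hat f\in K$ be its value under the inclusion $\Gamma\subset\Cc$, and let $\deg f$ be the sum of its coefficients. For a class $c=\sum_jf_jE_j$ and $l\in L$ put
$$
\hol_l(c)=\sum_j\hat f_j\,l_ju_j .
$$
This vanishes on \eqref{faces}, so it is well defined. When $l$ is the vector of side lengths of $P$, it is the holonomy vector of $c$.

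Represent $z_\gamma$ by $\sum_jf_jE_j$ with $f_j\in\Zz[\Gamma]$. Since $\mu$ reverses the direction of the leaves, $z_\gamma$ has zero holonomy. As $P$ is $p$-generic, $\hol_l(z_\gamma)=0$ for all $l\in L^\tau$. In the symmetric cases one checks on each edge that $\hol_l(\iota c)=-\hol_{\tau l}(c)$. Since $\iota z_\gamma=-z_\gamma$, it follows that
$$
\hol_l(z_\gamma)=\hol_{\tau l}(z_\gamma)=\tfrac12\hol_{l+\tau l}(z_\gamma)=0,\qquad l\in L.
$$
So in all cases $l\mapsto\hol_l(z_\gamma)$ vanishes on $L$. It is therefore a complex linear combination of $\sum_jl_ju_j$ and $\sum_jl_j\bar u_j$, that is,
\begin{equation}\label{AB}
\hat f_j=A+B\rho_j\quad\text{for all }j.
\end{equation}
Here $A,B\in K$, because $\rho_1\neq\rho_2$.

We claim that $\partial z_\gamma=0$. The coefficient of $\partial z_\gamma$ at the vertex between sides $j$ and $j+1$ is $n_j=\deg f_j-\deg f_{j+1}$. In the ring $\Zz[\zeta]$ we have
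\begin{equation}\label{congruence}
n_j\equiv\hat f_j-\hat f_{j+1}=B(\rho_j-\rho_{j+1})\pmod{1-\zeta}.
\end{equation}
Recall that a rational integer is divisible by $1-\zeta$ exactly when it is divisible by $p$. We consider the three cases.
\begin{enumerate}
\item In the axial case both $\iota$ and $\mu$ act on $\Sigma$ as $\tau$. So $\partial z_\gamma=(1-\tau)(1+\tau)\partial\gamma=0$.
\item In the central case $\partial z_\gamma=2(1-\tau)\partial\gamma$. Hence $n_{j+d/2}=-n_j$ and $n_j\in\{0,\pm2,\pm4\}$. On the other hand $\rho_{j+d/2}=\rho_j$, so \eqref{congruence} gives $n_{j+d/2}\equiv n_j\pmod p$. As $p$ is odd, $n_j=0$.
\item In the general case $\partial z_\gamma=2\partial\gamma$. Hence $n_j\in\{0,\pm2\}$, and some $n_j$ vanishes because $d\geq3$. The difference of two distinct $p$-th roots of unity is a unit times $1-\zeta$. So the algebraic integers $B(\rho_j-\rho_{j+1})$ are unit multiples of one another. By \eqref{congruence} every $n_j$ is divisible by $p$, and thus zero.
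\end{enumerate}

By \eqref{AB} we can subtract a $\Qq[\Gamma]$-combination of \eqref{faces} so that $\hat f_j=0$ for all $j$. Since $p$ is prime, this means that $f_j=a_jN$ with $a_j\in\Qq$ and $N=\sum_{g\in\Gamma}g$. The claim shows that all the $a_j$ are equal. Hence $z_\gamma$ is represented by $a_1N\sum_jE_j$, which is a boundary.
\end{proof}

\subsection{Separation}

Let $\gamma$ be a connection disjoint from $W$. Then $\mu\gamma$ is a different connection, since otherwise $\mu$ would reverse $\gamma$ and fix its midpoint. Fix $w_0\in W$. For $x\in X\setminus\Sigma$ outside the support of $z_\gamma$, let $F_\gamma(x)$ be the algebraic intersection number of $z_\gamma$ with a path from $w_0$ to $x$ in $X\setminus\Sigma$. By Proposition~\ref{prop-null} this integer does not depend on the path. Since $\mu$ fixes $w_0$, preserves $z_\gamma$ and reverses the orientation,
\begin{equation}\label{odd-mu}
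F_\gamma\circ\mu=-F_\gamma .
\end{equation}
In particular $F_\gamma$ vanishes on $W$. In the symmetric cases $\iota$ preserves the orientation, $\iota z_\gamma=-z_\gamma$ and $\iota w_0\in W$. Therefore
\begin{equation}\label{odd-iota}
F_\gamma\circ\iota=-F_\gamma .
\end{equation}

\begin{lemma}\label{lem-meets}
In the general case every connection meets $W$. In the symmetric cases every connection preserved by $\iota$ meets $W$.
\end{lemma}

\begin{proof}
Suppose that such a connection $\gamma$ avoids $W$. In the symmetric cases $\iota\gamma=-\gamma$ as a chain, so $z_\gamma=2(1+\mu)\gamma$. Put $F=F_\gamma/2$ in these cases and $F=F_\gamma$ in the general case. Then $F$ is integer valued, locally constant off $\gamma\cup\mu\gamma$, and jumps by one across each of these two connections.

Let $k$ and $k+1$ be its values on the two sides of $\gamma$. By \eqref{odd-mu} its values on the sides of $\mu\gamma$ are $-k$ and $-k-1$. It has no other values, because $X\setminus\Sigma$ is connected. Since $F(w_0)=0$, we get $k\in\{-1,0\}$. So the region $\{F=1\}$ is bounded by exactly one of $\gamma$ and $\mu\gamma$. By Stokes' theorem that connection has zero holonomy, which is absurd.
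\end{proof}

\begin{proposition}\label{prop-poles}
In the symmetric cases the leaf through any pole meets $W$.
\end{proposition}

\begin{proof}
Suppose that the leaf through the pole $q$ avoids $W$. This leaf is preserved by $\iota$, so it is not a connection by Lemma~\ref{lem-meets}. Hence it lies in a component $V$. By Lemma~\ref{lem-mirror} the closure of $V$ is disjoint from $W$. Let $V'$ be the union of the images of this closure under the group $\{1,\mu,\iota,\iota\mu\}$. It is also disjoint from $W$.

Away from $\Sigma$, the frontier of $V'$ consists of the connections having $V'$ on exactly one side. The group acts freely on the set of these connections. Indeed, such a connection avoids $W$, so it is not preserved by $\mu$, nor by $\iota$ in view of Lemma~\ref{lem-meets}. If it were preserved by $\iota\mu$, then $\iota\mu$ would exchange its two sides, contradicting the invariance of $V'$.

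Take a path in $X\setminus\Sigma$ from $w_0$ to $q$, transverse to all connections. It starts outside $V'$ and ends in its interior, so it crosses the frontier an odd number of times. Now let $\gamma$ be a connection in the frontier. The function $F_\gamma$ jumps by one across each of the four connections in the orbit of $\gamma$. It vanishes at $w_0$, and also at $q$ by \eqref{odd-iota}. So the path crosses the orbit of $\gamma$ an even number of times. Summing over the orbits gives a contradiction.
\end{proof}

\section{Applications}\label{sec:results}

We now state our results. The proofs are given in section~\ref{sec:proofs}.

\begin{theorem}\label{thm-generic}
Let $\mathcal S$ be $\mathcal A_d$ with $d\geq3$, or $\mathcal C_d$ with $d\geq4$ even. For every $P$ in a residual subset of $\mathcal S$, the $\lambda$-stable periodic orbits through the origin are dense in the phase space of $P$. When $\mathcal S=\mathcal A_d$, those of odd period are already dense.
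\end{theorem}

A periodic cylinder uses only finitely many directions. So each of these polygons has infinitely many $\lambda$-stable cylinders. Theorem~\ref{thm-generic} is deduced from the following closing result.

\begin{theorem}\label{thm-closing}
Let $p$ be an odd prime.
\begin{enumerate}
\item In a $p$-generic axial polygon, every trajectory leaving the origin at an angle $k\pi/p$ with the base, $0<k<p$, is normal. In particular it is periodic with odd period.
\item In a $p$-generic central polygon, every trajectory leaving the origin in a direction $\pi/2+k\pi/p$, $k\in\Zz$, is normal. In particular it is periodic and $\lambda$-stable.
\end{enumerate}
\end{theorem}

In any rational polygon, a nonsingular trajectory which \emph{starts} orthogonally from a side is periodic \cite{Bo,GSV}. The next theorem says that for prime denominators these trajectories fill their invariant surface. No symmetry is assumed.

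\begin{theorem}\label{thm-perp}
Let $p$ be an odd prime and let $P$ be $p$-generic among all $d$-gons. Every complete trajectory having a link in a direction $\pi/2+k\pi/p$ is periodic or is a generalized diagonal, and it hits some side orthogonally.
\end{theorem}

Since every $p$-rational triangle is $p$-generic, we obtain Boshernitzan's conjecture for a dense set of triangles.

\begin{corollary}
If the angles of a triangle are multiples of $\pi/p$, with $p$ an odd prime, then every nonsingular orbit on the invariant surface of a direction perpendicular to a side is periodic.
\end{corollary}

Theorem~\ref{thm-closing} also produces open sets of polygons with many odd orbits, near a hypersurface in the space of all $d$-gons.

\begin{proposition}[One right angle]\label{prop-right}
Let $H$ be a $d$-gon having an angle equal to $\pi/2$, and let $\varepsilon>0$. Every neighbourhood of $H$ contains a nonempty open set of $d$-gons whose periodic orbits of odd period are $\varepsilon$-dense in the phase space.
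\end{proposition}

For triangles we can give explicit examples. The following statement covers all but countably many isosceles triangles, and extends the range that can be deduced from \cite{Tr}.

\begin{proposition}[Isosceles triangles]\label{prop-isosceles}
Let $\alpha$ be the base angle of an isosceles triangle. If $\cos\alpha$ is transcendental, then the triangle has infinitely many periodic orbits of odd period.
\end{proposition}

Does a generic $d$-gon have infinitely many $\lambda$-stable orbits? Our proof needs a regular fixed point of $\iota$, and such a point is not available without symmetry. We also leave open the question from \cite{GT} whether some polygon has no $\lambda$-stable orbit.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm-closing}}
As $p$ is odd, $\Gamma$ acts transitively on the lines with arguments $k\pi/p$, and on the lines perpendicular to them. So each trajectory in the statement lifts to one half of the leaf through a pole. By Proposition~\ref{prop-poles} this leaf meets $W$. Both halves do, since $\iota$ exchanges them and preserves $W$.

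In the central case, meeting $W$ means hitting a side orthogonally. In the axial case it means crossing the axis orthogonally. The crossing point is interior to $P$, because the leaf through a point of $W$ lying over $\partial P$ is an edge of $X$, and our leaf is not an edge. So the trajectory is normal, and Lemma~\ref{lem-normal} applies.\hfill$\Box$

\subsection{Proof of Theorem~\ref{thm-generic}}
First we note the following fact.
\begin{itemize}
\item[$(*)$] A nonempty open subset of $\mathcal S$ contains a $p$-generic polygon for every sufficiently large prime $p$.
\end{itemize}
Indeed, take a polygon in the open set. Rotate the supporting line of each side about the midpoint of that side by at most $\pi/p$, respecting the symmetry, until its argument is a multiple of $\pi/p$. Consecutive sides are not parallel, so the vertices move by $O(1/p)$. Then change the side lengths slightly within $L^\tau$ to avoid countably many proper subspaces, and translate to restore the position of the origin.

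Let $U=D\times I$ range over a countable base of $\Cc\times S^1$, with $D$ an open disc and $I$ an open arc. Let $\mathcal S_U$ be the open set of polygons in $\mathcal S$ whose interior contains the closure of $D$. Let $\mathcal N_U\subset\mathcal S_U$ consist of those having a normal trajectory which passes through $U$. By Lemma~\ref{lem-normal}, $\mathcal N_U$ is open. We claim that it is dense in $\mathcal S_U$.

Let $\mathcal O\subset\mathcal S_U$ be open and nonempty. By $(*)$ it contains a $p_1$-rational polygon $P_1$ with $2\pi/p_1<|I|$. Choose a direction $v$ at the origin, pointing into $P_1$, such that on the unfolding of $P_1$ the ray from $(1,0)$ in direction $v$ avoids $\Sigma$, and no segment in direction $v$ joins two points of $\Sigma$. Only countably many directions are excluded. By the decomposition recalled in subsection~\ref{sec:prime}, the ray is dense in the unfolding. In particular it enters $\{g\}\times D$ for some $g$ with $g^{-1}v\in I$. So the trajectory in $P_1$ which leaves the origin with velocity $v$ reaches $U$ in finite time.

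The same is then true for all $(P,v')$ close to $(P_1,v)$. By $(*)$, for a large prime $p$ we can take $P\in\mathcal O$ to be $p$-generic and $v'$ to be one of the directions in Theorem~\ref{thm-closing}. Then $P\in\mathcal N_U$, which proves the claim.

Thus each set $\mathcal S_U\setminus\mathcal N_U$ is nowhere dense. Outside their union the normal trajectories are dense in the phase space, and Lemma~\ref{lem-normal} concludes the proof.\hfill$\Box$

\subsection{Proof of Theorem~\ref{thm-perp}}
The trajectories in the statement are the projections of the leaves. By Lemma~\ref{lem-meets} every connection meets $W$. The closure of a component either contains a connection or is all of $X$, so it meets $W$. By Lemma~\ref{lem-mirror} every component is a cylinder all of whose leaves meet $W$.\hfill$\Box$

\subsection{Proof of Proposition~\ref{prop-right}}
Place the right angle at the origin, with its sides along the coordinate axes. After a small perturbation we may assume that the angle at the other end of the vertical side is not a multiple of $\pi/2$. Glue $H$ to its mirror image along the vertical side. The result is an axial polygon, except that it may overlap itself. The proofs of Lemma~\ref{lem-normal}, of Theorem~\ref{thm-closing} and of the density of $\mathcal N_U$ do not use that the polygon is embedded. Apply them to finitely many small sets $U$ lying over $H$, and fold along the axis.

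We obtain a polygon $H'$, arbitrarily close to $H$ and with a right angle at the origin, and finitely many trajectories of $H'$ which go from the origin to an orthogonal collision. We may assume that they do not pass through the origin on the way, by starting each at its last passage. Traversed in both directions, they are $\varepsilon/2$-dense in the phase space.

Unfold one of them, and let $k$ be its number of intermediate reflections. The line of the last side and the lines of the two sides at the origin bound a right triangle, and the unfolded trajectory is the altitude from the right angle. Now perturb $H'$ so that the angle at the origin becomes slightly acute. The corresponding three lines bound an acute triangle. Its Fagnano orbit joins the feet of the three altitudes. Two of these feet are close to the origin, and the third is close to the old foot. So the Fagnano orbit stays near the old altitude, and it folds to a periodic billiard orbit with $2k+3$ reflections which follows the original trajectory in both directions.

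This works simultaneously for all our trajectories, and for all $d$-gons close enough to $H'$ in which that angle is acute.\hfill$\Box$

\subsection{Proof of Proposition~\ref{prop-isosceles}}
Let the legs have length one. Define $X$, $\iota$, $\mu$ and $W$ as in the axial case, with $G$ now the infinite dihedral group generated by the $r_j$. As in \cite{CHK,Tr}, the surface $X$ is a chain of rhombi $D_n$, $n\in\Zz$. The sides of $D_n$ have directions $(2n\pm1)\alpha$, and $D_n$ is glued to $D_{n+1}$ along the two sides of direction $(2n+1)\alpha$. The map $\iota$ is the half-turn of each rhombus about its center, which is a pole. The mirror is the vertical diagonal of $D_0$, and the leaves are horizontal.

\emph{Every connection meets $W$.} Otherwise it avoids the interior of $D_0$, and after applying $\mu$ if necessary it lies in $\bigcup_{n\geq1}D_n$. Its holonomy is then a finite sum $\sum_{n\geq0}k_ne^{i(2n+1)\alpha}$ with $k_n\in\Zz$. The imaginary part vanishes and $e^{i\alpha}$ is transcendental, so all the $k_n$ vanish. This is absurd.

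\emph{Almost every point of $W$ lies on a closed leaf.} We recall the argument of \cite{CHK}. Follow the points of $W$ to the right until they return to $W$ or reach one of the four edges of direction $\pm(2n+1)\alpha$. The region between these edges has finite area, so one of the two events occurs for almost every point. The points reaching those edges first have measure at most $4|\sin(2n+1)\alpha|$, which can be made arbitrarily small. So almost every point returns to $W$, and its leaf is closed.

\emph{Infinitely many maximal cylinders cross $W$.} Otherwise the union of their closures contains $W$ and has finite area, so its frontier contains a connection. This connection meets $W$, and hence has those cylinders on both of its sides. So it cannot belong to the frontier.

\emph{Every maximal cylinder contains a pole.} Each $D_n/\iota$ is a disc bounded by two edges. So $(X\setminus\Sigma)/\iota$ is homeomorphic to the plane, and its only singularities are cone points of angle $\pi$ at the images of the poles. A closed leaf without poles projects to a simple closed geodesic. By the Gauss--Bonnet theorem the disc it bounds contains a cone point. Push the geodesic parallel to itself into this disc. As the disc has finite area, it reaches a cone point. Lifting to $X$, we reach a pole without leaving the cylinder.

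Thus infinitely many closed leaves pass through a pole and meet $W$. They project to normal trajectories, which have odd period by Lemma~\ref{lem-normal}. Each trajectory comes from at most two leaves, since the stabilizer of the horizontal line in $G$ is $\{1,\sigma\}$.\hfill$\Box$

\end{document}
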